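\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\ve}{\mathrm{v}}
\newcommand{\ed}{\mathrm{e}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Exact-Size Sampling of Planar Graphs in Linear Time}
\author{Claude}
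\date{Autonomous unpublished manuscript}
\keywords{planar graphs, random generation, core decompositions}

\begin{document}

\begin{abstract}
We give an algorithm that draws a uniform labelled planar graph with exactly $n$ vertices in expected time $O(n)$. The same bound holds for connected graphs, and for graphs with exactly $n$ vertices and $\lfloor \mu n\rfloor$ edges for any fixed rational $1<\mu<3$. This is optimal, and improves the bounds $O(n^2)$ and $O(n^{5/2})$ of Fusy (Random Struct. Algorithms, 2009). The output is exactly uniform, and neither real arithmetic nor an oracle for generating functions is needed. The main step is an exact form of Stufler's comparison between a random planar structure and a giant $3$-connected core carrying independent Boltzmann networks. We draw the networks first and let them determine the size of the core.
\end{abstract}

\maketitle

\section{Introduction}

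A graph is planar if it can be drawn on the sphere without crossings. The problem of generating such graphs at random goes back to Denise, Vasconcellos and Welsh~\cite{DVW}, who proposed a Markov chain for approximate sampling. Bodirsky, Gr\"opl and Kang~\cite{BGK} found the first exactly uniform sampler running in polynomial time. Fusy~\cite{Fusy} then combined Boltzmann sampling~\cite{DFLS}, a bijection of Fusy, Poulalhon and Schaeffer~\cite{FPS}, and the enumeration by Gim\'enez and Noy~\cite{GN}. His algorithm takes linear time if the size of the output may deviate from the target by a fixed percentage. It takes expected time $O(n^2)$ for exactly $n$ vertices, and $O(n^{5/2})$ if the number of edges is prescribed as well. To our knowledge these have remained the best bounds.

Exact-size samplers with linear running time have since been found for conditioned Galton--Watson trees~\cite{Devroye}, irreducible context-free structures~\cite{Sportiello}, and subcritical graph classes such as outerplanar and series-parallel graphs~\cite{PRS}. All of these are tree-like. A random planar graph is not, since it has a $3$-connected component of linear size~\cite{GNR}.

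We write $\cP_n$ for the set of simple planar graphs with vertex set $[n]=\{1,\ldots,n\}$. Our first result determines the complexity of drawing from this set.

\begin{theorem}\label{te:main}
There is an algorithm that, given $n$, returns a uniformly distributed element of $\cP_n$ in expected time $O(n)$. The same holds for the connected graphs in $\cP_n$.
\end{theorem}

The order cannot be improved, because the output has linear size. Time is measured on a word RAM with access to random words, and all preprocessing is counted. The bounds of~\cite{Fusy} are stated in a stronger model, with unit-cost real arithmetic and an oracle for values of generating functions.

Fixing the number of edges does not change the order of the running time.

\begin{theorem}\label{te:main2}
Fix a rational number $1<\mu<3$. There is an algorithm that, given a sufficiently large $n$, returns a uniformly distributed element of $\cP_n$ with exactly $\lfloor \mu n\rfloor$ edges in expected time $O(n)$. The same holds for connected graphs.
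\end{theorem}

Here the implied constant depends on $\mu$. In the model of~\cite{Fusy} the proof applies to irrational $\mu$ too. We have not optimised any constants, and make no claim about performance in practice.

Our starting point is Stufler's work on cubic planar graphs~\cite[Thm.~1.3]{UICPG}, see also~\cite{UIPG} for unrestricted planar graphs. He compares the uniform graph with a model in which the networks attached to the giant $3$-connected core are independent Boltzmann networks, and shows that the two laws have a bounded ratio. A bounded ratio is what rejection sampling requires, but two obstacles remain. First, the comparison leaves out a small linear number of networks. It has to, because the independent model misses the size $n$ by an amount of order $n^{2/3}$. Second, it leaves out an event of small probability, which an exact sampler may not do.

The following statement is the form of the comparison that we need.

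\begin{theorem}\label{te:main3}
For each $A>0$ there are sets $\cE_n\subset\cP_n$ and a random experiment with expected running time $O(n)$ that either fails or returns an element of $\cE_n$, such that for all large $n$:
\begin{enumerate}
\item $|\cE_n|\ge(1-n^{-A})|\cP_n|$;
\item all elements of $\cE_n$ are returned with the same probability;
\item the probability of not failing is bounded away from zero.
\end{enumerate}
\end{theorem}

The first obstacle disappears if the core is drawn last. We produce independent Boltzmann components until they have $n$ vertices in total, and then draw a core with the right numbers of vertices and edges to carry them. The ratio between the two laws becomes an explicit binomial expression. The second obstacle is removed by the freedom in the exponent $A$: graphs outside of $\cE_n$ are needed so rarely that any polynomial-time method may be used for them.

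Several devices in the proof have a history. Drawing components until a target size is reached was used for supercritical sequences in~\cite{DFLS}. Fusy and Panagiotou~\cite{FP} extended it to composition schemes, obtaining asymptotically uniform samplers. Our samplers for the components are variants of those in~\cite{Fusy}. Forcing the value of one last binomial variable, as we do for Theorem~\ref{te:main2}, is an instance of probabilistic divide-and-conquer~\cite{AD}. Postponing an expensive exact computation until a random number makes it necessary is the principle behind~\cite{DZ}.

\subsection*{Summary of proof strategy}

\subsubsection*{First part} Section~\ref{sec:maps} derives two samplers for $3$-connected maps from the bijection of~\cite{FPS}. One has prescribed numbers of vertices and edges and runs in linear time. The other follows a critical Boltzmann law and runs in constant expected time.

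\subsubsection*{Second part} Section~\ref{sec:dec} recalls how planar graphs decompose into networks, and Section~\ref{sec:boltz} shows that each Boltzmann component can be drawn in constant expected time. Section~\ref{sec:large} bounds the probability that there is no large core. Section~\ref{sec:trial} attaches the components to a core and proves Theorem~\ref{te:main3}, from which Section~\ref{sec:exact} deduces Theorem~\ref{te:main}. Section~\ref{sec:edges} treats a prescribed number of edges. Section~\ref{sec:arith} carries out the random choices without real arithmetic.

\subsection*{Notation}

We write $\ve(X)$ and $\ed(X)$ for the numbers of labelled vertices and of edges of a structure $X$. We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$ for large $n$. We set
\[
b(N,\theta;r)=\binom{N}{r}\theta^r(1-\theta)^{N-r},
\]
and recall that $\max_r b(N,\theta;r)=O(N^{-1/2})$ for fixed $0<\theta<1$.

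A machine word has $\Theta(\log(n+s))$ bits, where $s$ is the number of steps made so far. Arithmetic on words and drawing a uniform word take unit time. Until Section~\ref{sec:arith} we charge constant expected time for drawing a uniform integer, or a Bernoulli or Poisson variable with a fixed parameter. We charge $O(n)$ for a Bernoulli variable whose parameter is one of the expressions~\eqref{eq:alpha} and~\eqref{eq:beta}. Finitely many rational constants, whose existence we prove, are built into the algorithms.

\section{Sampling $3$-connected planar maps}\label{sec:maps}

\subsection{Binary trees and dissections}

A \emph{binary tree} is a plane tree whose non-leaf vertices, called \emph{nodes}, have degree $3$. Edges between two nodes are \emph{inner edges}, and the other edges are \emph{stems}. We colour the nodes black and white so that adjacent nodes differ. A tree with $i$ black and $j$ white nodes has \emph{type} $(i,j)$. It has $i+j-1$ inner edges, and hence $2i-j+1$ stems at black nodes.

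A map is \emph{rooted} if it has a distinguished directed edge. We say that a $3$-connected planar map or graph with $k$ vertices and $e$ edges has \emph{type} $(i,j)$ if
\begin{equation}\label{eq:type}
k=i+3,\qquad e=i+j+4.
\end{equation}
It then has $j+3$ faces, and $i,j\ge1$.

The \emph{closure} of~\cite[Thm.~1.1 and Sec.~4]{FPS} is a bijection from binary trees to dissections of a hexagon into quadrangles without separating $4$-cycles. It is computed in linear time. The nodes become the inner vertices of the dissection, and the tree is recovered from the dissection as a canonical subgraph. The colouring extends to the hexagon.

Given a binary tree of type $(i,j)$, form its closure and pick one of the three black vertices of the hexagon uniformly at random. Add a root edge from this vertex to the opposite one through the outer face. This gives a rooted quadrangulation. Joining the two black vertices of each face gives a rooted map whose numbers of vertices and edges satisfy~\eqref{eq:type}. We return this map if it is simple and $3$-connected, and fail otherwise. The test takes linear time~\cite{HT}. We call this procedure \emph{closing} the tree.

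Conversely, rooted $3$-connected maps correspond in this way to rooted quadrangulations without separating $4$-cycles~\cite[Sec.~3.1]{FPS}. Deleting the root edge of such a quadrangulation leaves a dissection as above with a marked black outer vertex. A marked dissection has no non-trivial automorphism, so the edges of its tree are distinguishable. This shows:

\begin{lemma}\label{le:close}
Each rooted $3$-connected map of type $(i,j)$ arises from exactly $2i-j+1$ pairs consisting of a tree with a marked stem at a black node and a black vertex of the hexagon. It arises from exactly $i+j-1$ such pairs if an inner edge is marked instead.
\end{lemma}

\subsection{Two samplers}

The first sampler is essentially the one in~\cite[Sec.~6]{FPS}. We need its exact output probabilities.

\begin{lemma}\label{le:fixed}
Let $i,j\ge1$ satisfy $j\le 2i$ and $i-1\le 2j$. There is a procedure with expected running time $O(i+j)$ that either fails or returns a rooted $3$-connected map of type $(i,j)$. Each such map is returned with probability
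\[
\frac{i\,(2i-j+1)}{3\binom{2i}{j}\binom{2j}{i-1}}.
\]
\end{lemma}

\begin{proof}
Root a tree at a stem of a black node, so that each node has two positions for children. Group each black node with its white children, and record which positions of these children are occupied. Sequences of $i$ groups with $j$ white nodes and $i-1$ occupied positions below white nodes correspond to pairs consisting of a $j$-subset of $[2i]$ and an $(i-1)$-subset of $[2j]$. By the cycle lemma, exactly one of the $i$ cyclic shifts of such a sequence lists the groups of a tree in depth-first order.

Hence there are $\frac1i\binom{2i}{j}\binom{2j}{i-1}$ rooted trees, and a uniform one is obtained in linear time by drawing the two subsets and shifting. We close this tree and apply Lemma~\ref{le:close}.
\end{proof}

For the rest of the paper we fix a parameter $0<t<1$, to be specified later, and set
\begin{equation}\label{eq:par}
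p=\frac1{1+3t},\qquad q=\frac{1+3t}{4},\qquad z=\frac{(1+3t)(1-t)^3}{16t^3},\qquad D=\frac{3t^2}{(1-t)(1+3t)}.
\end{equation}
Then $zD=p(1-q)^2/(1-p)$ and $D=q(1-p)^2/(1-q)$. Consequently, if~\eqref{eq:type} holds,
\begin{equation}\label{eq:ident}
z^kD^e=z^3D^4\,p^i(1-p)^{2j-i}\,q^j(1-q)^{2i-j}.
\end{equation}
We also fix a rational number $0<\delta<2-2q$.

\begin{lemma}\label{le:boltzmap}
In constant expected time one can draw a rooted $3$-connected map $M$ with probability proportional to $z^{\ve(M)}D^{\ed(M)}$. The probability that its type satisfies $i\ge s$ and $j>(2-\delta)i$ decays exponentially in $s$.
\end{lemma}

\begin{proof}
Start with a marked inner edge joining a black and a white node, and grow a tree from it. Each of the two positions below a black node receives a white child with probability $q$, and each position below a white node receives a black child with probability $p$. Since $4pq=1$, this is a critical branching process with bounded offspring. Thus the tree is finite, and has at least $r$ inner edges with probability $O(r^{-1/2})$. A given marked tree of type $(i,j)$ appears with probability
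\[
q^{j-1}(1-q)^{2i-j+1}p^{i-1}(1-p)^{2j-i+1},
\]
which by~\eqref{eq:ident} is a constant multiple of $z^kD^e$.

As in~\cite{Fusy}, we interrupt the growth early. When the $r$-th inner edge is created, for $r\ge2$, we abandon the attempt with probability $1/r$. A tree is therefore completed with probability $1/(i+j-1)$, and in that case we close it. By Lemma~\ref{le:close}, one attempt returns each map with probability proportional to $z^kD^e$.

The $r$-th inner edge is created with probability $O(r^{-3/2})$, so one attempt takes constant expected time. Its success probability is a positive constant, and we repeat it until it succeeds.

Finally, if the tree has $i$ black nodes, then $j-1$ is the number of successes among the first $2i$ terms of a sequence of independent Bernoulli variables with parameter $q$. Since $2q<2-\delta$, the second claim follows from Chernoff's bound.
\end{proof}

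\section{Sampling planar graphs}

\subsection{Network decomposition}\label{sec:dec}

The facts in this subsection are classical, see~\cite{Tutte,Walsh} and the accounts in~\cite{BGK,Fusy,GN}.

A \emph{block} is a single edge or a $2$-connected graph. A \emph{network} is a simple graph with at least one edge and two unlabelled vertices, its south and north \emph{poles}, such that adding the edge between the poles (if absent) gives a planar block. Its other vertices are labelled and called \emph{inner}.

Each network is, in a unique way, a non-empty parallel composition of at most one pole edge, a set of series networks, and a set of polyhedral networks. A \emph{series} network consists of a non-series network followed by an arbitrary network, joined at an inner vertex. A \emph{polyhedral} network is obtained from a $3$-connected planar graph with a directed root edge by deleting that edge and replacing each other edge by a network.

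Let $\cG,\cC,\cB,\cD,\cS,\cH$ be the exponential generating series of planar graphs, connected planar graphs, planar blocks, networks, series networks and polyhedral networks. Here $x$ marks labelled vertices and $u$ marks edges. Let $\cM$ be the ordinary generating series of rooted $3$-connected maps, and write $\cC^\bullet=x\,\partial_x\cC$ and $\cB'=\partial_x\cB$. Then
\begin{equation}\label{eq:grammar}
\begin{gathered}
\cG=\exp(\cC),\qquad \cC^\bullet=x\exp\big(\cB'(\cC^\bullet,u)\big),\qquad 2\,\partial_u\cB=x^2\exp(\cS+\cH),\\
1+\cD=(1+u)\exp(\cS+\cH),\qquad \cS=(\cD-\cS)\,x\,\cD,\qquad \cH=\frac{\cM(x,\cD)}{2x^2\cD}.
\end{gathered}
\end{equation}
The factor $2$ in the last equation comes from Whitney's theorem: a labelled $3$-connected planar graph has exactly two embeddings.

Root each block of a planar graph $G$ at an edge and decompose the resulting networks recursively. The $3$-connected graphs met in the polyhedral steps are the \emph{cores} of $G$. They do not depend on the root edges, and can be listed in linear time~\cite{HT,GM}. The cores of a network are defined in the same way.

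A \emph{dressed network} is a network with a vertex-rooted connected planar graph glued to each inner vertex. Pairs $(G,K)$ of a planar graph and one of its cores correspond bijectively to the following data:
\begin{itemize}
\item a $3$-connected planar graph $K$;
\item a rooted connected planar graph glued to each vertex of $K$;
\item a dressed network replacing each edge of $K$;
\item a planar graph, possibly empty, formed by the other connected components of $G$.
\end{itemize}

\subsection{The Boltzmann components}\label{sec:boltz}

With $z$ and $D$ as in~\eqref{eq:par}, set
\[
h=\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2},\qquad y=(1+D)\exp(-h)-1,
\]
and let $\rho$ be the radius of convergence of $\cG(\cdot,y)$. We use the following results of Bender, Gao and Wormald~\cite{BGW} and Gim\'enez and Noy~\cite{GN}.

\begin{proposition}[\cite{BGW,GN}]\label{pro:GN}
Each $y>0$ arises from a unique $0<t<1$, and the following statements hold.
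\begin{enumerate}
\item We have $\cC^\bullet(\rho,y)=z$ and $\cD(z,y)=D$. The radius $\rho$ is an explicit analytic function of $t$, built from rational functions, exponentials and logarithms.
\item We have $\rho^n[x^n]\cG(x,y)\asymp n^{-7/2}$, and likewise for $\cC$.
\item For each $1<\mu<3$ there is a $y>0$ with $-\frac{y}{\rho}\frac{d\rho}{dy}=\mu$. For this $y$ and $m=\lfloor\mu n\rfloor$ we have $\rho^ny^m[x^nu^m]\cG\asymp n^{-4}$, and likewise for $\cC$.
\end{enumerate}
\end{proposition}

Theorems~\ref{te:main} and~\ref{te:main3} only use $y=1$, that is $t\approx0.62637$, which is the setting of~\cite[Thm.~1]{GN}. General values of $y$ are the setting of~\cite[Thm.~3]{GN}, and are needed only for Theorem~\ref{te:main2}. By~\eqref{eq:grammar},
\[
S:=\cS(z,y)=\frac{zD^2}{1+zD},\qquad H:=\cH(z,y)=h-S.
\]

\begin{definition}[Boltzmann components]
Set $w(X)=\rho^{\ve(X)}y^{\ed(X)}/\ve(X)!$, and let $w$ of a set be the sum over its elements. We let $\mG$, $\mC$ and $\mD$ denote a random planar graph, rooted connected planar graph and dressed network, each drawn with probability proportional to $w$. The normalising constants are $\cG(\rho,y)$, $z$ and $D$. We let $\mN$ denote the network underlying $\mD$. It equals $N$ with probability $z^{\ve(N)}y^{\ed(N)}/(\ve(N)!\,D)$.
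\end{definition}

Labelling the poles of a dressed network and adding the pole edge gives a planar graph with a directed root edge, and this operation is at most two-to-one. A planar graph with $n$ vertices has fewer than $6n$ directed edges. Hence Proposition~\ref{pro:GN} yields
\begin{equation}\label{eq:tail}
\Pr(\ve(\mG)=n)+\Pr(\ve(\mC)=n)+\Pr(\ve(\mD)=n)=O(n^{-5/2}).
\end{equation}
In particular, the numbers of vertices and edges of $\mG,\mC,\mD,\mN$ have finite moments of order $5/4$.

We generate all structures without labels and assign uniform labels at the very end.

\begin{lemma}\label{le:components}
Each of $\mN$, $\mC$, $\mD$ and $\mG$ can be drawn in constant expected time.
\end{lemma}

\begin{proof}
We apply the usual rules for Boltzmann samplers~\cite{DFLS,Fusy} to~\eqref{eq:grammar}.

\emph{Networks.} To generate a network, include the pole edge with probability $y/(1+y)$, and draw Poisson numbers of series and polyhedral components with means $S$ and $H$. Repeat these three draws until the outcome is non-empty. To generate a non-series network, also repeat if the outcome is a single series component. A series component is expanded into a non-series network and a network. A polyhedral component is expanded by drawing a map with Lemma~\ref{le:boltzmap} and generating a network for each non-root edge.

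This is a branching process with five kinds of individuals: networks, non-series networks, series components, polyhedral components, and edges. It produces each finite network with its probability under the law of $\mN$. These probabilities sum to one, so the process terminates.

The leaves of the process are the edges of $\mN$. Series and polyhedral individuals have at least two children, and no child of a network is a network. Hence the total number $Z$ of individuals satisfies
\begin{equation}\label{eq:Z}
\ve(\mN)\le\ed(\mN)\le Z\le4\,\ed(\mN).
\end{equation}
Given the past, processing an individual takes bounded expected time. The total expected time is therefore $O(\Ex[Z])$, which is finite by~\eqref{eq:tail}.

\emph{Rooted connected graphs.} Let $\mN^+$ be $\mN$ conditioned on containing the pole edge. It can be drawn in constant expected time by repetition. Networks containing the pole edge have total weight $y\exp(h)$.

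Start with the root vertex. At each vertex, draw a Poisson number of copies of $\mN^+$ with mean $\lambda=zy\exp(h)$. Keep each copy with probability one over the degree of its south pole, and glue the south poles of the kept copies to the vertex. Then treat all new vertices in the same way.

A copy of $\mN^+$ is a block rooted at the south pole, together with a marked neighbour of the root. The thinning compensates for the choice of this neighbour. Thus the kept blocks form a Poisson process in which a rooted block $B$ has intensity $z^{\ve(B)}y^{\ed(B)}/\ve(B)!$, the root being unlabelled. Since $\exp(-\cB'(z,y))=\rho/z$, a rooted graph $C$ is produced with probability $w(C)/z$. Each vertex takes bounded expected time given the past, and $\Ex[\ve(\mC)]<\infty$.

\emph{The remaining structures.} We obtain $\mD$ by gluing independent copies of $\mC$ to the inner vertices of $\mN$. For $\mG$, draw a Poisson number of copies of $\mC$ with mean $z$, keep each with probability one over its number of vertices, and forget the roots. The kept graphs form a Poisson process with intensity $w$ on connected graphs, so their union is distributed as $\mG$.
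\end{proof}

\subsection{Large cores}\label{sec:large}

Given $n$ and $\varepsilon>0$, we call a type $(i,j)$, and any core of this type, \emph{large} if
\begin{equation}\label{eq:large}
i\ge\varepsilon n\qquad\text{and}\qquad j\le(2-\delta)i.
\end{equation}

\begin{proposition}\label{pro:rare}
For each $A>0$ there is a rational $\varepsilon>0$ such that
\[
w\big(\{G\in\cP_n: G\text{ has no large core}\}\big)=O(n^{-A}).
\]
\end{proposition}

The proof rests on a bound of Fuk--Nagaev type, compare~\cite{Nagaev}.

\begin{lemma}\label{le:tree}
Consider a branching process with finitely many kinds of individuals, each occurring with positive probability. Suppose that the total number $Z$ of individuals satisfies $\Ex[Z^{5/4}]<\infty$. For each $A>0$ there is an $\eta>0$ such that
\[
\Pr(Z\ge n\text{ and no individual has more than }\eta n\text{ children})=O(n^{-A}).
\]
\end{lemma}

\begin{proof}
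The moment assumption carries over to the process started from any kind of individual. Let $f(a)$ be the expected size of the process started from an individual of the same kind as $a$, and let $f^*$ be the maximum of $f$.

Reveal the children of one individual at a time. If $a$ is treated in step $r$, let $X_r$ be the sum of $f$ over the children of $a$, minus $f(a)$. Set $X_r=-1$ for $r>Z$. Given the past, $X_r$ has mean $-1$ and a bounded absolute moment of order $5/4$. For $r\le Z$, the value of $f$ at the ancestor plus $X_1+\dots+X_r$ equals the sum of $f$ over all individuals waiting to be treated. Hence $Z\ge n$ implies $X_1+\dots+X_n\ge-f^*$.

Set $\eta=1/(16Af^*)$, $\gamma=2A(\log n)/n$ and $X_r'=\min(X_r,f^*\eta n)$. On the event in question we have $X_r'=X_r$ for all $r$. Moreover, $\gamma X_r'\le(\log n)/8$. For all real $s$ we have $\exp(s)\le1+s+|s|^{5/4}\exp(\max(s,0))$. Thus, for large $n$,
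\[
\Ex[\exp(\gamma X_r')\mid\text{past}]\le1-\gamma+O(\gamma^{5/4}n^{1/8})\le\exp(-\gamma/2).
\]
By Markov's inequality, the event has probability at most $\exp(\gamma f^*-\gamma n/2)=O(n^{-A})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rare}]
We apply Lemma~\ref{le:tree} three times. Its moment assumption holds in each case by~\eqref{eq:tail} and~\eqref{eq:Z}. The constants $\eta_1,\eta_2,\eta_3>0$ below do not depend on $\varepsilon$. Call a graph or network \emph{bad} if it has no large core.

First, view $\mG$ as an ancestor whose children are its components, and let the children of a component be its vertices. The number of components is a Poisson variable, so it exceeds any fixed multiple of $n$ with exponentially small probability. By the lemma, except with probability $O(n^{-A})$, the event $\ve(\mG)=n$ forces a component with more than $\eta_1n$ vertices. The components are obtained by thinning copies of $\mC$, so
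\[
\Pr(\ve(\mG)=n,\ \mG\text{ bad})\le z\,\Pr(\ve(\mC)>\eta_1n,\ \mC\text{ bad})+O(n^{-A}).
\]

Second, view $\mC$ as a process in which the children of a vertex are the blocks glued to it, and the children of a block are its non-root vertices. The expected number of vertices with more than a fixed multiple of $n$ children is exponentially small. Apply the lemma with $\lceil\eta_1n\rceil$ in place of $n$. Except with probability $O(n^{-A})$, the event $\ve(\mC)>\eta_1n$ forces a block that comes from a network with more than $\eta_2n$ inner vertices. Bounding the expected number of such blocks that are bad gives
\[
\Pr(\ve(\mC)>\eta_1n,\ \mC\text{ bad})\le\lambda\,\Ex[\ve(\mC)]\,\Pr(\ve(\mN^+)>\eta_2n,\ \mN^+\text{ bad})+O(n^{-A}).
\]
At the cost of a constant factor we may replace $\mN^+$ by $\mN$.

Third, consider the process generating $\mN$. By~\eqref{eq:Z} and the lemma, except with probability $O(n^{-A})$, the event $\ve(\mN)>\eta_2n$ forces an individual with more than $\eta_3n$ children. For all kinds of individuals other than polyhedral components, the number of children has an exponential tail. So, up to an exponentially small probability, $\mN$ has a core with more than $\eta_3n$ edges.

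A core of type $(i,j)$ has at most $3i+3$ edges, so this core satisfies $i\ge\eta_3n/4$ for large $n$. Choose a rational $0<\varepsilon\le\eta_3/4$. If $\mN$ is bad, the core must satisfy $j>(2-\delta)i$. By Lemma~\ref{le:boltzmap} and $\Ex[Z]<\infty$, the expected number of such cores is exponentially small.

Altogether $\Pr(\ve(\mG)=n,\ \mG\text{ bad})=O(n^{-A})$, which is the claim.
\end{proof}

\subsection{Attaching the components to a core}\label{sec:trial}

Fix $\varepsilon>0$, and let $n>1/\varepsilon$. For a large type $(i,j)$ define
\begin{equation}\label{eq:alpha}
\alpha(i,j)=\frac{n^{7/2}\;b(2j,p;i-1)}{A_1\;i\,(2i-j+1)\,(i+j+4)}.
\end{equation}
This vanishes unless $2j\ge i-1$, and in that case $b(2j,p;i-1)=O(n^{-1/2})$. By~\eqref{eq:large}, each of the last three factors in the denominator is at least a constant multiple of $n$. We may therefore fix an integer $A_1$, independent of $n$, such that $\alpha(i,j)\le1$ for all large types.

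A \emph{trial} consists of the following steps. All copies are independent.
\begin{enumerate}
\item Draw one copy of $\mG$, three copies of $\mC$ and four copies of $\mD$.
\item Proceed in rounds. In each round, draw one copy of $\mC$ and one copy of $\mD$, and open two \emph{slots}. Each slot is filled with a further copy of $\mD$ with probability $q$, and otherwise stays empty. Stop after the first round at whose end the structures drawn have at least $n$ labelled vertices in total. Fail unless they have exactly $n$.
\item Let $i$ be the number of rounds and $j$ the number of filled slots. Fail unless $(i,j)$ is large. Continue with probability $\alpha(i,j)$, and fail otherwise.
\item Run the procedure of Lemma~\ref{le:fixed} for the type $(i,j)$, and fail if it does. Order the vertices of the resulting map, and order and direct its edges, by a fixed traversal from the root. Glue the $i+3$ copies of $\mC$ to the vertices and replace the edges by the $i+j+4$ copies of $\mD$, in order of their positions in Steps~1 and~2. Add the copy of $\mG$, and label the vertices uniformly at random. Call the resulting graph $G$.
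\item Let $c(G)\ge1$ be the number of large cores of $G$. Return $G$ with probability $1/c(G)$, and fail otherwise.
\end{enumerate}

\begin{lemma}\label{le:trial}
A trial takes expected time $O(n)$. There is a constant $c_0>0$ such that it returns each $G\in\cP_n$ that has a large core with probability $c_0n^{7/2}w(G)$, and returns no other graph. If the copy of $\mG$ is omitted, the same holds for connected graphs, with a different constant.
\end{lemma}

\begin{proof}
Each round adds at least one vertex, so there are at most $n$ rounds. By Lemma~\ref{le:components}, Steps~1 and~2 take expected time $O(n)$. The other steps are reached only with structures of total size $O(n)$, and take linear expected time.

Fix $G\in\cP_n$ and a large core $K$ of $G$. Let $K$ have type $(i,j)$, with $k$ vertices and $e$ edges. We compute the probability $P(G,K)$ that Step~4 builds $G$ around $K$.

There are $4e$ ways to choose an embedding and a directed root edge of $K$. Each choice determines the rooted map, the ordered list of labelled components, and the distribution of the labels among them. Distinct choices give distinct outcomes, and these are all the outcomes leading to $(G,K)$.

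Fix one choice. The number of vertices increases strictly from round to round. So if the first $i$ rounds produce the prescribed components, which have $n$ vertices in total, then Step~2 stops at round $i$. The probability that $j$ of the first $2i$ slots are filled is $b(2i,q;j)$.

Let $X_1,X_2,\ldots$ be the components, each relabelled in an order-preserving way. They are drawn with probability $\prod_aw(X_a)/(\cG(\rho,y)z^kD^e)$. The labels are distributed correctly with probability $\prod_a\ve(X_a)!/n!$. The product of these two probabilities is $w(G)/(\cG(\rho,y)z^kD^e)$. With Lemma~\ref{le:fixed} we obtain
\[
P(G,K)=4e\cdot b(2i,q;j)\cdot\frac{w(G)}{\cG(\rho,y)\,z^kD^e}\cdot\alpha(i,j)\cdot\frac{i\,(2i-j+1)}{3\binom{2i}{j}\binom{2j}{i-1}}.
\]
By~\eqref{eq:ident},
\[
\binom{2i}{j}\binom{2j}{i-1}z^kD^e=\frac{z^3D^4p}{1-p}\;b(2i,q;j)\;b(2j,p;i-1).
\]
Inserting this and~\eqref{eq:alpha}, all factors depending on $i$ and $j$ cancel. We are left with
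\[
P(G,K)=c_0n^{7/2}w(G),\qquad c_0=\frac{4(1-p)}{3A_1\,p\,z^3D^4\,\cG(\rho,y)}.
\]
Summing over the $c(G)$ large cores and taking Step~5 into account proves the claim. For connected graphs the computation is the same, without the factor $\cG(\rho,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main3}]
Take $y=1$, so that $w$ is constant on $\cP_n$. Choose $\varepsilon$ by Proposition~\ref{pro:rare} with $A+5$ in place of $A$, and let $\cE_n$ consist of the graphs that have a large core. Since $w(\cP_n)\asymp n^{-7/2}$, the first claim holds for large $n$. The second is Lemma~\ref{le:trial}. For the third, a trial succeeds with probability $c_0n^{7/2}w(\cE_n)\asymp1$.
\end{proof}

By Proposition~\ref{pro:GN}(2), the same proof gives Theorem~\ref{te:main3} for connected graphs.

\subsection{Exact uniformity}\label{sec:exact}

The graphs without a large core are handled by a slow method.

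\begin{lemma}\label{le:slow}
There is an absolute integer constant $A$ with the following property. Suppose that we are given $n$, $m$ and a table of allowed types. Consider the graphs in $\cP_n$, or the connected ones, that have $m$ edges and only cores of allowed types. Their number can be computed in time $O(n^{A-1})$. If it is positive, a uniform such graph can be drawn in expected time $O(n^{A-1})$.
\end{lemma}

\begin{proof}
When all types are allowed, this is the result of~\cite{BGK}. The restriction only affects the $3$-connected level. Indeed, the decomposition~\eqref{eq:grammar} remains valid if we delete from $\cM$ all terms of forbidden types.

The coefficients of $\cM$ are computed in polynomial time from the algebraic equations of Mullin and Schellenberg~\cite{MS}. Those of the other series then follow recursively from~\eqref{eq:grammar}, using integers with $O(n\log n)$ bits. The recursive method~\cite{FZV} uses these numbers to draw the decomposition of a uniform graph. Passing between rooted and unrooted structures preserves uniformity, because the numbers of vertices and edges are fixed at each stage.

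It remains to draw $O(n)$ uniform rooted $3$-connected maps of prescribed allowed types. This takes polynomial expected time, uniformly in the type~\cite[Sec.~6]{FPS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Let $\cT_n$ be $\cP_n$ or its set of connected graphs. Take $A$ from Lemma~\ref{le:slow}, and let $\cE_n\subset\cT_n$ be the corresponding set from Theorem~\ref{te:main3}. There is an $n_0$ such that, for $n\ge n_0$, the conclusions of that theorem hold. In particular,
\[
\pi_n:=\frac{|\cT_n\setminus\cE_n|}{|\cT_n|}\le n^{-A}.
\]
The set $\cT_n\setminus\cE_n$ is defined by forbidding the large types. Summing Lemma~\ref{le:slow} over $m$, we can compute $\pi_n$ and draw uniformly from $\cT_n\setminus\cE_n$ in expected time $O(n^A)$.

For $n<n_0$ we use Lemma~\ref{le:slow} directly. For $n\ge n_0$ the algorithm is as follows.
\begin{enumerate}
\item[(a)] With probability $1-n^{-A}$, go to (c).
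\item[(b)] Compute $\pi_n$. With probability $n^A\pi_n$, return a uniform element of $\cT_n\setminus\cE_n$. Otherwise go to (c).
\item[(c)] Run independent trials until one succeeds, and return its result.
\end{enumerate}
The output comes from (b) with probability exactly $\pi_n$. Otherwise it is uniform on $\cE_n$. Hence it is uniform on $\cT_n$.

Step (a) is carried out by drawing $A$ uniform elements of $[n]$. Step (b) is reached with probability $n^{-A}$, so it contributes $O(1)$ to the expected time. The expected number of trials in (c) is bounded, so by Wald's identity they take expected time $O(n)$.
\end{proof}

\section{Planar graphs with a given number of edges}\label{sec:edges}

Let $m=\lfloor\mu n\rfloor$ and choose $y$ as in Proposition~\ref{pro:GN}(3). By Lemma~\ref{le:trial}, a trial returns a graph with $m$ edges with probability of order $n^{-1/2}$. We recover the missing factor $\sqrt n$ from slots that have no influence on the number of vertices.

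Call a slot \emph{flat} if it is empty or contains the network consisting of a single edge. This network has probability $y/D$. The \emph{frame} of Steps~1 and~2 records which slots are flat, and all structures drawn outside of flat slots. The frame determines the number of rounds and whether Step~2 fails. Given the frame, each flat slot independently contains an edge with probability
\[
\theta=\frac{qy}{qy+(1-q)D}\in(0,1).
\]
The \emph{modified trial} has one additional step between Steps~2 and~3.

\begin{enumerate}
\item[(2$'$)] Let $L$ be the number of flat slots, and empty them all. Let $r$ be $m$ minus the total number of edges in the remaining structures. Fail unless $0\le r\le L$. Put a single edge into each of $r$ flat slots, chosen uniformly at random. Fail unless the resulting type $(i,j)$ is large. Continue with probability
\begin{equation}\label{eq:beta}
\frac{\sqrt n\;b(L,\theta;r)}{A_2},
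\end{equation}
and fail otherwise.
\end{enumerate}

Empty slots are flat, so for a large type we have $L\ge2i-j\ge\delta\varepsilon n$. Hence we may fix an integer $A_2$, independent of $n$, for which~\eqref{eq:beta} is at most $1$.

\begin{lemma}\label{le:trial2}
A modified trial takes expected time $O(n)$. It returns each $G\in\cP_n$ that has $m$ edges and a large core with probability $(c_0/A_2)\,n^4w(G)$, and returns no other graph. The analogous statement holds for connected graphs.
\end{lemma}

\begin{proof}
The additional step takes expected time $O(n)$. The number of edges of the graph built in Step~4 is the total number of edges of the components. So it equals $m$ precisely when $r$ flat slots contain an edge.

Fix a frame, and a set of $r$ of its flat slots for which the resulting type is large. Given the frame, the original trial fills exactly these flat slots with probability $\theta^r(1-\theta)^{L-r}$. The modified trial selects them and continues with probability
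\[
\binom Lr^{-1}\frac{\sqrt n\;b(L,\theta;r)}{A_2}=\frac{\sqrt n}{A_2}\,\theta^r(1-\theta)^{L-r}.
\]
The later steps are the same in both trials. Thus the probability of each output with $m$ edges is multiplied by $\sqrt n/A_2$, and Lemma~\ref{le:trial} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main2}]
Let $\cT_n$ be the set of graphs, or of connected graphs, in $\cP_n$ with $m$ edges. The weight $w$ is constant on $\cT_n$, and $w(\cT_n)\asymp n^{-4}$ by Proposition~\ref{pro:GN}(3).

Take $A$ from Lemma~\ref{le:slow}, and choose $\varepsilon$ by Proposition~\ref{pro:rare} with exponent $A+5$. For large $n$, the set $\cE_n$ of graphs in $\cT_n$ with a large core then satisfies $|\cT_n\setminus\cE_n|\le n^{-A}|\cT_n|$. By Lemma~\ref{le:trial2}, a modified trial returns all elements of $\cE_n$ with the same probability, and succeeds with probability $(c_0/A_2)n^4w(\cE_n)\asymp1$. We conclude by running (a)--(c) with modified trials.
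\end{proof}

\section{Exact arithmetic}\label{sec:arith}

It remains to justify the costs that we charged for random choices. Uniform integers are obtained from random words by rejection in constant expected time. For the other choices we use the following standard fact.

\begin{lemma}\label{le:lazy}
Suppose that a number $0\le a\le1$ can be approximated within $2^{-\ell}$ in time $T\ell^{O(1)}$ for every $\ell\ge1$. Then a Bernoulli variable with parameter exactly $a$ can be drawn in expected time $O(T)$.
\end{lemma}

\begin{proof}
Reveal the binary digits of a uniform point $U\in[0,1]$ one at a time. After $\ell$ digits, compute the $\ell$-th approximation, and stop if this decides whether $U<a$. Stage $\ell$ is reached with probability $O(2^{-\ell})$.
\end{proof}

The parameter $t$ solves $y(t)=1$ in Theorem~\ref{te:main}. In Theorem~\ref{te:main2} it solves $\mu\,y'(t)\rho(t)+y(t)\rho'(t)=0$, where the derivatives are taken with respect to $t$. The left side of this equation is not identically zero, since by Proposition~\ref{pro:GN}(3) other values of $\mu$ are attained as well.

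In both cases, $t$ is a zero of a non-zero analytic function built from rational functions, exponentials and logarithms. It is therefore a simple zero of this function or of one of its derivatives. Bisection in a fixed rational interval around $t$ yields $\ell$ digits in time $\ell^{O(1)}$. The same bound follows for $p,q,z,D,y,S,H,\lambda$ and $\theta$, which are explicit functions of $t$.

By Lemma~\ref{le:lazy}, each Bernoulli variable with a fixed parameter takes constant expected time. A Poisson variable $X$ with one of our fixed means is drawn by deciding, for $r=0,1,\ldots$, whether $X=r$ given that $X\ge r$. The $r$-th decision takes expected time $(r+2)^{O(1)}$ by the lemma, so the total expected time is again constant.

Each of~\eqref{eq:alpha} and~\eqref{eq:beta} is a product of $O(n)$ factors. Every factor, or its reciprocal, is an integer of size $O(n)$, the number $\sqrt n$, or one of $p,1-p,\theta,1-\theta$. Floating-point multiplication with $\ell+O(\log n)$ binary digits evaluates the product with relative error at most $2^{-\ell}$ in time $n\ell^{O(1)}$. By Lemma~\ref{le:lazy}, the corresponding Bernoulli variables take expected time $O(n)$.

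Finally, the random choices in Lemma~\ref{le:slow} and in step (b) have rational probabilities with polynomially many bits. They take polynomial expected time, which is absorbed in the choice of $A$. This completes the proofs of Theorems~\ref{te:main}, \ref{te:main2} and~\ref{te:main3} on the word RAM.

\end{document}
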